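\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Fl{\operatorname{Fl}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SI{\operatorname{SI}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\tr{\operatorname{tr}}
\newcommand\im{\operatorname{im}}
\newcommand\CC{\mathbb{C}}
\newcommand\mi{\mathcal{I}}
\newcommand\mk{\mathcal{K}}
\newcommand\ml{\mathcal{L}}
\newcommand\me{\mathcal{E}}
\newcommand\mf{\mathcal{F}}
\newcommand\mg{\mathcal{G}}
\newcommand\mc{\mathcal{C}}
\newcommand\mz{\mathcal{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
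\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Horn inequalities for Euler characteristics]{Horn inequalities for Euler characteristics of Schubert intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an intersection of general Schubert cells in a Grassmannian, of any dimension, has nonzero Euler characteristic. The answer is a system of linear inequalities indexed by Schubert calculus in smaller Grassmannians. Horn's inequalities and their duals are its two extreme parts. We deduce a nonvanishing rule, an eigenvalue interpretation and a saturation theorem for the structure constants of Segre--Schwartz--MacPherson classes.
\end{abstract}
\maketitle

\section*{Introduction}
By the theorems of Klyachko \cite{Kly} and Knutson--Tao \cite{KT}, Horn's inequalities decide whether finitely many general Schubert conditions of complementary total codimension can be met in a Grassmannian. Belkale \cite{B1} proved this with tangent spaces, and showed that the inequalities decide the nonemptiness of the intersection in every dimension. There are now quantum \cite{B3}, cominuscule \cite{PS}, equivariant \cite{ARY,CFXY} and quiver \cite{BVW} versions.

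In positive dimension, the number of points of an intersection has a natural replacement: the Euler characteristic of the intersection of the Schubert \emph{cells}. These numbers are the structure constants of the Segre--Schwartz--MacPherson (SSM) classes of the cells, whose lowest degree terms are the Schubert classes \cite{AMSS,KZ,SSW}. Their signs were found by Knutson and Zinn-Justin \cite{KZ}, through a puzzle rule, and for all flag varieties by Sch\"urmann, Simpson and Wang \cite{SSW}. They often vanish when the intersection is nonempty. In this paper we extend the Horn theorem to these numbers. We know of no earlier criterion by inequalities in positive dimension.

Let $W$ be a complex vector space of dimension $n$, let $0<r<n$, and write $[n]=\{1,\dots,n\}$. For $I=\{i_1<\dots<i_r\}\subseteq[n]$, write the complement as $\{\bar\imath_1<\dots<\bar\imath_{n-r}\}$. A complete flag $E_\bullet$ on $W$ defines the cell
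$$\Omega^o_I(E_\bullet)=\{V\in\Gr(r,W)\mid \dim(V\cap E_k)=|I\cap[k]|\text{ for all }k\}.$$
The class of its closure is denoted by $\omega_I$, or by $\sigma_\lambda$, where $\lambda_a=n-r+a-i_a$. Fix $s\geq2$ and an $s$-tuple $\mi=(I^1,\dots,I^s)$ of such sets, with partitions $\lambda^1,\dots,\lambda^s$. For a generic $s$-tuple of flags $\me$, the variety
$$Z(\me)=\bigcap_{j=1}^s\Omega^o_{I^j}(E^j_\bullet)$$
is empty or smooth of pure dimension $e=r(n-r)-\sum_j|\lambda^j|$. Let $\chi(\mi)$ be its topological Euler characteristic.

The inequalities are indexed as follows. Let $0\leq d\leq r$ and $0\leq f\leq n-r$. Let $\mk$ be an $s$-tuple of $d$-element subsets of $[r]$, and $\ml$ an $s$-tuple of $f$-element subsets of $[n-r]$. On $\Gr(d,r)\times\Gr(f,n-r)$, with tautological subbundles $\mathcal S$ and $\mathcal R$, consider the class
$$\gamma(\mk,\ml)=c_{\rm top}\bigl(\Hom(\mathcal R,\CC^r/\mathcal S)\bigr)^{s-2}\cdot\prod_{j=1}^s(\omega_{K^j}\times\omega_{L^j}).$$
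The top Chern class of the zero bundle is $1$.

\begin{theorem}\label{main}
The following are equivalent:
\begin{enumerate}
\item[(A)] $\chi(\mi)\neq0$.
\item[(B)] For all $d,f,\mk,\ml$ with $\gamma(\mk,\ml)\neq0$,
\begin{equation}\tag{$\dagger^{\mi}_{\mk,\ml}$}
\sum_{j=1}^s\sum_{a\in K^j}(n-r+a-i^j_a)-d(n-r)\leq\sum_{j=1}^s\sum_{b\in L^j}(\bar\imath^{\,j}_b-b)-fr.
\end{equation}
\item[(C)] Inequality $(\dagger^{\mi}_{\mk,\ml})$ holds whenever $\gamma(\mk,\ml)$ is the class of a point.
\end{enumerate}
\end{theorem}

The inequalities with $f=0$ are those of \cite[Theorem 0.1]{B1}. The ones with $d=r$ are the corresponding inequalities for the dual Grassmannian $\Gr(n-r,n)$. The others couple the two systems. The index set is itself given by a recursion (Remark \ref{recursion}).

The classical problem occurs here in two ways. If $e=0$, then $\chi(\mi)$ is the intersection number. If $s>n$, then $\gamma(\mk,\ml)$ vanishes for dimension reasons unless $f=0$ or $d=r$, so (B) is the classical condition for $\prod\omega_{I^j}\neq0$. Any product can be brought into this range by appending copies of the big cell.

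Let $\rho^t$ denote the conjugate of a partition $\rho$, and put $\sigma_\rho=0$ if $\rho$ does not fit in the $r\times(n-r)$ rectangle. Summing over $(s-2)$-tuples of partitions and integrating over $\Gr(r,n)$, define
$$M(\mi)=\sum_{\rho^1,\dots,\rho^{s-2}}\Bigl(\int\prod_j\omega_{I^j}\prod_i\sigma_{\rho^i}\Bigr)\Bigl(\int\prod_j\omega_{I^j}\prod_i\sigma_{(\rho^i)^t}\Bigr).$$

\begin{theorem}\label{second}
We have $0\leq(-1)^e\chi(\mi)\leq M(\mi)$, and {\rm(A)} is equivalent to each of the following:
\begin{enumerate}
\item[(D)] $M(\mi)\neq0$.
\item[(E)] There are Hermitian matrices $A_j$ of size $r$ with spectra $\lambda^j$, Hermitian matrices $B_j$ of size $n-r$ with spectra $(\lambda^j)^t$, and complex $r\times(n-r)$ matrices $C_i$ such that
$$\sum_{j=1}^sA_j+\sum_{i=1}^{s-2}C_iC_i^*=(n-r)\operatorname{Id},\qquad \sum_{j=1}^sB_j+\sum_{i=1}^{s-2}C_i^*C_i=r\operatorname{Id}.$$
\end{enumerate}
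\end{theorem}

For $s=3$ the equivalence of (A) and (D) can be stated with Schur functions. \emph{The SSM class indexed by $\nu$ occurs in the product of those indexed by $\lambda$ and $\mu$ if and only if, for some partition $\rho$, the function $s_\nu$ occurs in both $s_\lambda s_\mu s_\rho$ and $s_\lambda s_\mu s_{\rho^t}$.}

Saturation fails for the usual stretching of rows (Example \ref{ex1}). It holds when rows and columns are stretched together. Let $\mi^{[N]}$ be the problem in $\Gr(Nr,Nn)$ obtained by replacing each box of each $\lambda^j$ by an $N\times N$ square.

\begin{corollary}\label{sat}
For every $N\geq1$, $\chi(\mi)\neq0$ if and only if $\chi(\mi^{[N]})\neq0$. Whether $\chi(\mi)\neq0$ can be decided in deterministic time polynomial in $n$ and $s$.
\end{corollary}

The proof has three steps. First, $|\chi(\mi)|$ counts the critical points of a monomial in Pl\"ucker coordinates. The tangent space method of \cite{B1}, applied to these points, reduces (A) to the nondegeneracy of a quadratic form. Next we polarize the form, so that it depends on two independent sets of parameters. The polarized problem is one about general representations of a quiver, to which the results of Schofield \cite{Sch} and Derksen--Weyman \cite{DW} apply. The main step is to return to the diagonal, where the two sets of parameters coincide. This is done by comparing two dimension counts.

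Since \cite{DW} contains the saturation theorem, we do not obtain a new proof of the classical case. We do not treat other flag varieties.

\subsection{Notation}
\begin{itemize}
\item We work over $\CC$, and put $\ell=n-r$ and $m=s-2$.
\item $\Fl(W)$ is the variety of complete flags on $W$. A point of $\Fl(W)^s$ is written $\me=(E^1_\bullet,\dots,E^s_\bullet)$.
\item The \emph{relative dimension} of a morphism $Z\to B$, with $B$ irreducible, is $\dim Z-\dim B$. The morphism need not be dominant.
\end{itemize}

\section{Preliminaries}
\subsection{Tangent and conormal spaces of cells}
Let $V$ and $Q$ have dimensions $r$ and $\ell$, with complete flags $F_\bullet$ and $G_\bullet$. Given $I$, reindex the flags by setting $F(k)=F_{|I\cap[k]|}$ and $G(k)=G_{k-|I\cap[k]|}$ for $0\leq k\leq n$. Put
\begin{align*}
T_I(F,G)&=\{\xi\in\Hom(V,Q)\mid \xi F(k)\subseteq G(k)\text{ for all }k\},\\
N_I(F,G)&=\{\eta\in\Hom(Q,V)\mid \eta G(k)\subseteq F(k)\text{ for all }k\}.
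\end{align*}
The first condition says that $\xi(F_a)\subseteq G_{\ell-\lambda_a}$ for all $a$. Only one flag grows at each step, so the second is equivalent to $\eta G(k)\subseteq F(k-1)$ for all $k\geq1$. In adapted bases one sees that $N_I$ is the annihilator of $T_I$ under the trace pairing.

If $V\in\Omega^o_I(E_\bullet)$, $Q=W/V$, and the flags are induced by $E_\bullet$, then $T_I$ is the tangent space of the cell at $V$ \cite[\S2]{B1}. Hence $N_I$ is its conormal space.

\subsection{Representations of quivers}
Consider a quiver without oriented cycles, with arrows $a:ta\to ha$. Let $\Rep(\alpha)$ be the vector space of representations of dimension vector $\alpha$. For $A\in\Rep(\alpha)$ and $B\in\Rep(\beta)$, the map
$$d_{A,B}:\bigoplus_z\Hom(A_z,B_z)\to\bigoplus_a\Hom(A_{ta},B_{ha}),\qquad (d\xi)_a=B_a\xi_{ta}-\xi_{ha}A_a,$$
has kernel $\Hom(A,B)$ and cokernel $\Ext(A,B)$. Its index is the Euler form $\langle\alpha,\beta\rangle=\sum_z\alpha_z\beta_z-\sum_a\alpha_{ta}\beta_{ha}$. Higher Ext groups vanish. The transpose of $d_{A,B}$ sends a family $\eta_a:B_{ha}\to A_{ta}$ to
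\begin{equation}\label{dstar}
(d^*_{A,B}\eta)_z=\sum_{ta=z}\eta_aB_a-\sum_{ha=z}A_a\eta_a\in\Hom(B_z,A_z).
\end{equation}
The following count goes back to \cite{Sch}.

\begin{lemma}\label{rank}
Let $0\leq\mu\leq\alpha,\beta$. The triples $(A,B,\xi)$ with $\xi\in\Hom(A,B)$ of rank vector $\mu$ form an irreducible variety of relative dimension $\langle\alpha,\beta\rangle-\langle\alpha-\mu,\beta-\mu\rangle$ over $\Rep(\alpha)\times\Rep(\beta)$. For fixed $\xi$ the pairs $(A,B)$ form a vector space, which maps onto the space of pairs of representations on $\ker\xi$ and $\operatorname{coker}\xi$.
\end{lemma}
\begin{proof}
The families of linear maps of rank vector $\mu$ form one orbit, of dimension $\sum_z(\alpha_z\beta_z-(\alpha-\mu)_z(\beta-\mu)_z)$. Fix $\xi$. As $(A_a,B_a)$ varies, $(d\xi)_a$ runs through all maps taking $\ker\xi_{ta}$ into $\im\xi_{ha}$. So the arrow $a$ imposes $\alpha_{ta}\beta_{ha}-(\alpha-\mu)_{ta}(\beta-\mu)_{ha}$ linear conditions. These do not involve the blocks of $A_a$ and $B_a$ on the kernel and the cokernel.
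\end{proof}

For a vertex $z$, let $J_z$ be the injective representation with $\Hom(A,J_z)=A_z^*$. The paths from $z'$ to $z$ form a basis of $\Hom(J_z,J_{z'})$. An integral linear form $\theta(\alpha)=\sum\theta_z\alpha_z$ can be written uniquely as
$$\theta(\dim A)=\dim\Hom(A,J^0)-\dim\Hom(A,J^1),$$
where $J^0$ and $J^1$ are injectives with no common summand. Let $\SI(\nu,\theta)$ be the space of polynomials $P$ on $\Rep(\nu)$ such that $P(hA)=\prod\det(h_z)^{\theta_z}P(A)$ for all $h\in\prod\GL(\nu_z)$.

\begin{theorem}[{\cite[Theorems 1 and 3]{DW}}]\label{DW}
Suppose that all $\nu_z>0$ and that $\theta(\nu)=0$.
\begin{enumerate}
\item $\SI(\nu,\theta)$ is spanned by the functions $A\mapsto\det\Hom(A,g)$, for $g\in\Hom(J^0,J^1)$.
\item $\SI(\nu,\theta)\neq0$ if and only if $\theta\geq0$ on all subrepresentations of a generic point of $\Rep(\nu)$.
\end{enumerate}
\end{theorem}
The spanning theorem in \cite{DW} allows maps $g:J^0\oplus J\to J^1\oplus J$ with $J$ injective. The span does not change if we keep only the dense set of $g$ whose block $J\to J$ is invertible. Elimination then removes $J$ and gives the form stated in (1).

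\section{Euler characteristics and tangent spaces}
\begin{definition}\label{defH}
Let $V=\CC^r$, $Q=\CC^\ell$ and $X=\Fl(V)^s\times\Fl(Q)^s\times\Hom(Q,V)^m$. For points $x=(\mf,\mg,\phi)$ and $x'=(\mf',\mg',\phi')$ of $X$, let $H(x,x')$ be the vector space of tuples $(\xi,\eta_1,\dots,\eta_s)$ with
$$\xi\in\bigcap_jT_{I^j}(F^j,G'^j),\qquad \eta_j\in N_{I^j}(F'^j,G^j),\qquad \sum_{i=1}^m\phi'_i\xi\phi_i+\sum_{j=1}^s\eta_j=0.$$
\end{definition}

\begin{proposition}\label{tangent}
We have $(-1)^e\chi(\mi)\geq0$. Moreover:
\begin{enumerate}
\item $\chi(\mi)\neq0$ if and only if $H(x,x)=0$ for generic $x\in X$.
\item There are points $x_1,\dots,x_{|\chi(\mi)|}\in X$ such that $H(x_k,x_{k'})=0$ exactly when $k=k'$.
\end{enumerate}
\end{proposition}

\subsection{Critical points}
Let $\me$ be generic and $Z=Z(\me)$. Let $p_j$ be the Pl\"ucker coordinate with index $I^j$ in a basis adapted to $E^j_\bullet$. On the closure of the $j$th cell, it is independent of the basis up to a scalar, and it vanishes exactly on the boundary. Fix nonzero integers $t_1,\dots,t_s$ with sum zero. Then $\tau=d\log\prod p_j^{t_j}$ is a regular $1$-form on $Z$. The next argument is a familiar way of counting critical points; compare \cite{Sil,Huh}.

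\begin{lemma}\label{critical}
The zero scheme of $\tau$ is finite, of length $(-1)^e\chi(\mi)$.
\end{lemma}
\begin{proof}
Resolve each of the $s$ Schubert varieties, without changing the cell, so that its boundary becomes a simple normal crossing divisor $D_j$. Apply Kleiman's theorem \cite{Kle} to generic translates of these resolutions and of their strata. The fiber product $\bar Z$ over $\Gr(r,W)$ is then smooth and projective, of pure dimension $e$ or empty. The complement $D=\bar Z\smallsetminus Z$ is a normal crossing divisor, and each of its components comes from exactly one $D_j$.

Along such a component $p_j$ vanishes and the other $p_k$ do not. So the residue of $\tau$ is a positive multiple of $t_j$. Hence $\tau$, as a section of $\Omega^1_{\bar Z}(\log D)$, has no zero on $D$. Its zero scheme is projective and lies in $Z$, which is affine because the cells are. It is therefore finite. Its length is $\int c_e(\Omega^1_{\bar Z}(\log D))=(-1)^e\chi(Z)$, by the logarithmic Gauss--Bonnet formula.
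\end{proof}

\subsection{The universal critical locus}
Let $\mc$ parameterize tuples $(\me,V,P_1,\dots,P_s)$ as follows. The flags $\me\in\Fl(W)^s$ are arbitrary, $V\in Z(\me)$, each $P_j$ is an idempotent endomorphism of $W$ with image $V$ which preserves $E^j_\bullet$, and $\sum t_jP_j=0$. Let $\pi:\mc\to\Fl(W)^s$ be the projection.

Fix $V$ and a complement $Q$. The kernel $U_j$ of $P_j$ is the graph of a map $\psi_j:Q\to V$, and the relation becomes $\sum t_j\psi_j=0$. The admissible flags are exactly
$$E^j_k=F^j(k)\oplus(1+\psi_j)G^j(k),$$
with $F^j_\bullet\in\Fl(V)$ and $G^j_\bullet\in\Fl(Q)$ arbitrary. So $\mc$ is a smooth irreducible bundle over $\Gr(r,W)$, and
$$\dim\mc=r\ell+(s-1)r\ell+s\tbinom r2+s\tbinom\ell2=\dim\Fl(W)^s.$$

\begin{lemma}\label{fiber}
For generic $\me$, the scheme $\pi^{-1}(\me)$ is isomorphic to the zero scheme of $\tau$.
\end{lemma}
\begin{proof}
Over $Z$, the idempotents with image $V$ that preserve $E^j_\bullet$ form a torsor under the conormal bundle $N_{I^j}$. Each of them is a coordinate projection in some basis adapted to $E^j_\bullet$. In the chart of graphs of maps $\xi:V\to Q$, the function $p_j$ on the $j$th cell is thus a constant times $\det(1-\psi_j\xi)$. It follows that
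$$\sum t_jP_j=-\sum t_j\psi_j\in\Hom(W/V,V)$$
is a covector of $\Gr(r,W)$ whose restriction to $Z$ is $\tau$.

By transversality the conormal bundle of $Z$ is $\bigoplus_jN_{I^j}$. So $(P_j)\mapsto\sum t_jP_j$ maps the product of the torsors isomorphically onto the affine bundle of all covectors restricting to $\tau$. Now intersect with the zero section.
\end{proof}

The hyperplane $\sum t_jz_j=0$ in $\CC^s$ is the orthogonal complement of the isotropic vector $(1,\dots,1)$ for the form $\sum t_jz_jz'_j$. The form therefore has rank $m$ on it. Choose independent linear forms $l_1,\dots,l_m$ on the hyperplane such that $-\sum t_jz_jz'_j=\sum l_i(z)l_i(z')$, and put $\phi_i=l_i(\psi_1,\dots,\psi_s)$. After choosing $Q$ and bases of $V$ and $Q$, a point of $\mc$ gives a point $x=(\mf,\mg,\phi)$ of $X$. With $V$ and these choices fixed, every point of $X$ arises.

\begin{proof}[Proof of Proposition \ref{tangent}]
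Let $c,c'\in\mc$ lie over the same $\me$, and let $x,x'$ be corresponding points of $X$. Consider the tuples $(\delta_j)$ of endomorphisms of $W$ such that
\begin{itemize}
\item $\delta_j$ preserves $E^j_\bullet$, $\delta_j(V)\subseteq U'_j$ and $\delta_j(U_j)\subseteq V'$;
\item the induced map $\xi:V\to W/V'$ does not depend on $j$;
\item $\sum t_j\delta_j=0$.
\end{itemize}
The first two conditions say that, as a map $V\oplus Q\to V'\oplus Q'$,
$$\delta_j=\begin{pmatrix}1&\psi'_j\\0&1\end{pmatrix}\begin{pmatrix}0&\eta_j\\\xi&0\end{pmatrix}\begin{pmatrix}1&-\psi_j\\0&1\end{pmatrix}=\begin{pmatrix}\psi'_j\xi&\eta_j-\psi'_j\xi\psi_j\\\xi&-\xi\psi_j\end{pmatrix}$$
with $\xi\in T_{I^j}(F^j,G'^j)$ and $\eta_j\in N_{I^j}(F'^j,G^j)$. Three blocks of $\sum t_j\delta_j$ vanish automatically. The fourth is $\sum t_j\eta_j+\sum\phi'_i\xi\phi_i$. So the tuples form a space isomorphic to $H(x,x')$.

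For $c=c'$, the conditions say that $(P_j+\epsilon\delta_j)$ is a first order deformation of $c$ in the fiber of $\pi$. Thus $\ker d\pi_c\cong H(x,x)$. By Lemmas \ref{critical} and \ref{fiber}, $(-1)^e\chi(\mi)$ is the length of a generic fiber of $\pi$. It is nonzero exactly when $\pi$ is dominant. In characteristic zero this means that $\pi$ is generically \'etale, which proves (1).

A generic fiber consists of $|\chi(\mi)|$ reduced points. If $c\neq c'$ are two of them, then $\delta_j=P_j-P'_j$ is a nonzero tuple satisfying the three conditions. This proves (2).
\end{proof}

\subsection{The strategy}
In Section \ref{independent} we show that (B) is the condition for $H(x,x')$ to vanish at a generic point of $X\times X$. When it holds, $H(x,x')$ is nonzero only along a divisor. In Section \ref{diagonal} we show that this divisor does not contain the diagonal.

\section{Two independent sets of parameters}\label{independent}
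\subsection{A quiver}
Let $\Gamma$ have two central vertices $v$ and $q$, with $m$ arrows $q\to v$. For each $j\in[s]$ attach two arms
$$v^j_1\to\dots\to v^j_r\to v,\qquad q\to q^j_\ell\to\dots\to q^j_1.$$
A point $x\in X$ defines a representation $A(x)$ with spaces $V$, $Q$, $F^j_a$, $Q/G^j_{\ell-b}$ at $v$, $q$, $v^j_a$, $q^j_b$, and with $\phi_1,\dots,\phi_m$ on the central arrows. Let $\nu$ be its dimension vector. The open subset of $\Rep(\nu)$ where the maps on the arms have maximal rank is a smooth bundle over $X$. Its points over $x$ are isomorphic to $A(x)$.

Take partitions $\lambda^j$ with at most $r$ parts, partitions $\mu^j$ with at most $\ell$ parts, and positive integers $u,w$. Define a weight by
\begin{equation}\label{weight}
\theta_v=u,\quad\theta_q=-w,\quad\theta_{v^j_a}=\lambda^j_{a+1}-\lambda^j_a,\quad\theta_{q^j_b}=\mu^j_b-\mu^j_{b+1}.
\end{equation}
By Cauchy's formula, as in \cite[\S3]{DW}, the functions on the two $j$th arms with these weights form the Schur modules $S_{\lambda^j}V^*$ and $S_{\mu^j}Q$. Each central arrow contributes $\bigoplus_\rho S_\rho V^*\otimes S_\rho Q$. Hence
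\begin{equation}\label{cauchy}
\dim\SI(\nu,\theta)=\sum_{\rho^1,\dots,\rho^m}c^{(u^r)}_{\lambda^1,\dots,\lambda^s,\rho^1,\dots,\rho^m}\;c^{(w^\ell)}_{\mu^1,\dots,\mu^s,\rho^1,\dots,\rho^m}.
\end{equation}
Here $c^{\kappa}_{\cdots}$ is the coefficient of $s_\kappa$ in the indicated product of Schur functions.

Until Section \ref{eigen} we take $\mu^j=(\lambda^j)^t$, $u=\ell$ and $w=r$. Conjugating all partitions in the second factor gives
\begin{equation}\label{dimM}
\dim\SI(\nu,\theta)=M(\mi).
\end{equation}

For this weight, $J^0$ is the sum of $J_v^{\ell}$ and one $J_{q^j_b}$ for each row of $\lambda^j$ of length $b>0$. Likewise $J^1$ is the sum of $J_q^r$ and one $J_{v^j_a}$ for each column of $\lambda^j$ of length $a>0$. In particular $\theta(\nu)=0$.

The only paths from vertices occurring in $J^1$ to vertices occurring in $J^0$ are the central arrows and the paths $v^j_a\to v$ and $q\to q^j_b$. So a map $g:J^0\to J^1$ is an arbitrary list consisting of maps $\phi'_1,\dots,\phi'_m:Q\to V$, a vector $f^j_a\in V$ for each row $a$ of $\lambda^j$, and a covector $g^j_b\in Q^*$ for each column $b$ of $\lambda^j$. The map $\Hom(A(x),g)$ is
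$$\bigl(\xi,(\eta^j_a)\bigr)\longmapsto\Bigl(\sum_i\phi'_i\xi\phi_i+\sum_{j,a}f^j_a\otimes\eta^j_a,\ \bigl(g^j_b\xi|_{F^j_{\mu^j_b}}\bigr)_{j,b}\Bigr),$$
where $\xi\in\Hom(V,Q)$ and $\eta^j_a\in(Q/G^j_{\ell-\lambda^j_a})^*$.

Given $x'\in X$, choose bases with $F'^j_a=\langle f^j_1,\dots,f^j_a\rangle$ and $G'^j_{\ell-b}=\langle g^j_1,\dots,g^j_b\rangle^\perp$. Together with $\phi'$ they define a map $g$, and
\begin{equation}\label{kernel}
\ker\Hom(A(x),g)\cong H(x,x').
\end{equation}
Let $\tilde X$ be the variety of points $x'$ with such bases. The map $\tilde X\to X$ is smooth and surjective, and $\tilde X\to\Hom(J^0,J^1)$ is smooth and dominant.

\subsection{The inequalities}
\begin{proposition}\label{decoupled}
Each of {\rm(B)}, {\rm(C)} and {\rm(D)} is equivalent to the vanishing of $H(x,x')$ for generic $(x,x')\in X\times X$.
\end{proposition}
\begin{proof}
For (D), combine \eqref{dimM}, \eqref{kernel} and Theorem \ref{DW}(1).

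Let $x$ be generic. Call a pair of subspaces $S\subseteq V$, $R\subseteq Q$ \emph{invariant} if $\phi_i(R)\subseteq S$ for all $i$. Say that it has position $(\mk,\ml)$ if $S\in\bigcap\Omega^o_{K^j}(F^j_\bullet)$ and $R\in\bigcap\Omega^o_{L^j}(G^j_\bullet)$. The bundle $\Hom(\mathcal R,V/\mathcal S)$ is generated by $\Hom(Q,V)$. By Kleiman's theorem, the invariant pairs of position $(\mk,\ml)$ form a smooth scheme of the expected dimension, whose closure has class $\gamma(\mk,\ml)$. Such pairs therefore exist exactly when $\gamma(\mk,\ml)\neq0$.

The central spaces of a subrepresentation of $A(x)$ form an invariant pair $(S,R)$. Given the pair, $\theta$ is smallest when the arms carry the spaces $S\cap F^j_a$ and the images of $R$. This minimum is
$$\theta(S,R)=d\ell-fr-\sum_{j,b}\dim\bigl(S\cap F^j_{\mu^j_b}\bigr)+\sum_{j,a}\dim\im\bigl(R\to Q/G^j_{\ell-\lambda^j_a}\bigr),$$
where $d=\dim S$ and $f=\dim R$. For fixed $j$, the first sum is $\sum_{a\in K^j}\lambda^j_a$. The second counts the pairs $(a,b)$ with $b\in L^j$ and $i^j_a<\bar\imath^{\,j}_b$, so it is $\sum_{b\in L^j}(\bar\imath^{\,j}_b-b)$. Thus $\theta(S,R)\geq0$ is Inequality $(\dagger^{\mi}_{\mk,\ml})$. Theorem \ref{DW}(2) now gives (B)$\Leftrightarrow$(D).

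Clearly (B) implies (C). For the converse we use the usual Harder--Narasimhan argument, as in \cite[\S6]{B1}. Suppose that (B) fails. The function $\theta(S,R)$ is submodular on the lattice of invariant pairs, so its negative minimum is attained at a unique largest pair. No other pair has the same position $(\mk,\ml)$, since it would have the same dimensions and the same value of $\theta$. Hence $\gamma(\mk,\ml)$ is the class of a point, and (C) fails.
\end{proof}

\begin{remark}\label{recursion}
The class $\gamma(\mk,\ml)$ is nonzero exactly when a generic point of $\Rep(\nu)$ has a subrepresentation of dimension $\nu'$, where $\nu'$ has entries $d$, $f$, $|K^j\cap[a]|$, $|L^j\smallsetminus[\ell-b]|$ at $v$, $q$, $v^j_a$, $q^j_b$. By \cite[Theorems 3.3 and 5.4]{Sch}, this holds if and only if $\langle\nu'',\nu-\nu'\rangle\geq0$ for every $\nu''$ having the same property with respect to $\nu'$. So the list in (B) is generated by linear inequalities alone.
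\end{remark}

\subsection{The jumping loci}
We need information on an open set of the form $U\times U$, because such a set meets the diagonal.

\begin{proposition}\label{jump}
Assume {\rm(D)}. There is a dense open $U\subseteq X$ such that, for every $k$, the locus $\{\dim H(x,x')\geq k\}$ has codimension at least $k$ in $U\times U$.
\end{proposition}
\begin{proof}
For generic $(A,g)\in\Rep(\nu)\times\Hom(J^0,J^1)$, the map $\Hom(A,g)$ is bijective. The image of $g$ is an injective representation, so it is a direct summand of $J^1$. A complement receives no nonzero map from $A$. Since all $\nu_z>0$, the complement is zero. So a generic $g$ is surjective, and $\Ext(A,\ker g)=0$ for generic $(A,g)$. Put $\iota^i=\dim J^i$ and $\beta=\iota^0-\iota^1$. Then $\langle\nu,\beta\rangle=\theta(\nu)=0$.

For a dimension vector $\mu$, let $\mz_\mu$ consist of the triples $(A,g,\Xi)$, where $\Xi:A\to J^0$ has rank vector $\mu$ and $g\Xi=0$. The orbit of $J^0$ in $\Rep(\iota^0)$ is open, so Lemma \ref{rank} gives the dimension of the space of pairs $(A,\Xi)$. The restriction map $\Hom(J^0,J^1)\to\Hom(\im\Xi,J^1)$ is onto, so $g\Xi=0$ imposes $\langle\mu,\iota^1\rangle$ linear conditions on $g$. If $\mz_\mu$ is nonempty, its relative dimension over $\Rep(\nu)\times\Hom(J^0,J^1)$ is therefore
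$$\langle\nu,\iota^0\rangle-\langle\nu-\mu,\iota^0-\mu\rangle-\langle\mu,\iota^1\rangle=-\langle\nu-\mu,\beta-\mu\rangle.$$

Suppose that $\mz_\mu$ dominates each of the two factors separately. For generic $(A,g)$, the representation $A$ then has a subrepresentation $K$ of dimension $\nu-\mu$, and $\ker g$ has a quotient $C$ of dimension $\beta-\mu$. The group $\Ext(K,C)$ is a quotient of $\Ext(A,\ker g)=0$. So $\langle\nu-\mu,\beta-\mu\rangle\geq0$, and $\mz_\mu$ has relative dimension at most $0$.

Each of the finitely many other $\mz_\mu$ projects into a proper closed subset of one factor. Remove these subsets. Over the product of the remaining open sets, the variety of all triples $(A,g,\Xi)$ has relative dimension at most $0$. Hence the locus where $\dim\ker\Hom(A,g)\geq k$ has codimension at least $k$ there. By \eqref{kernel}, this statement passes to $X\times X$ through the smooth maps described above. Take for $U$ the intersection of the two resulting open subsets of $X$.
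\end{proof}

\section{Restriction to the diagonal}\label{diagonal}
\begin{theorem}\label{diag}
If $H(x,x')=0$ for generic $(x,x')\in X\times X$, then $H(x,x)=0$ for generic $x\in X$.
\end{theorem}

\subsection{Linear coordinates for the flags}
In this section we use the star quiver with arms $(j,1)\to\dots\to(j,n)$ for $j\in[s]$, where all the vertices $(j,n)$ are identified to one center $o$. Put $\alpha_{(j,k)}=|I^j\cap[k]|$ and $\beta_{(j,k)}=k-\alpha_{(j,k)}$. The central spaces for $\alpha$ and $\beta$ are $V$ and $Q$. Let
$$Y=\Rep(\alpha)\times\Rep(\beta)\times\Hom(Q,V)^m.$$
The open set $Y^o$ where all maps along the arms are injective is a smooth bundle over $X$. The images of the spaces at $(j,k)$ are $F^j(k)$ and $G^j(k)$.

Let $y=(A,B,\phi)$ and $y'=(A',B',\phi')$ be points of $Y$. Consider the following equations on families of linear maps $\xi_z:A_z\to B'_z$ and $\eta_a:B_{ha}\to A'_{ta}$:
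\begin{equation}\label{system}
d_{A,B'}\,\xi=0,\qquad d^*_{A',B}\,\eta=\sum_i\phi'_i\xi_o\phi_i.
\end{equation}
The last term is placed at the vertex $o$, and is zero at the other vertices.

If $y,y'\in Y^o$ lie over $x,x'$, the solution space is $H(x,x')$. Indeed, the first equation says that $\xi_o$ lies in every $T_{I^j}(F^j,G'^j)$ and that the other $\xi_z$ are its restrictions. By \eqref{dstar}, the second equation along the $j$th arm says that the $\eta_a$ are restrictions of one map $\eta_j:Q\to V$ with $\eta_jG^j(k)\subseteq F'^j(k-1)$ for all $k$. At $o$ it reads $-\sum\eta_j=\sum\phi'_i\xi_o\phi_i$.

\subsection{A dimension computation}
Fix an integer $h\geq0$ and dimension vectors $p$ and $q$. For dimension vectors $\kappa$ and $\gamma$, let $D(\kappa,\gamma)$ be the set of tuples $(K,C,u,v,\eta)$ with
$$K\in\Rep(\kappa),\quad C\in\Rep(\gamma),\quad u:\CC^h\to K_o,\quad v:C_o\to\CC^h,\quad\eta_a:C_{ha}\to K_{ta},$$
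subject to $d^*_{K,C}\eta=uv$ and to two rank conditions at each vertex $z$:
\begin{itemize}
\item The images of the $\eta_a$ with $ta=z$ span a subspace $P_z\subseteq K_z$ of dimension $p_z$.
\item The common kernel $R_z\subseteq C_z$ of the $\eta_a$ with $ha=z$, and of $v$ if $z=o$, has codimension $q_z$.
\end{itemize}

\begin{lemma}\label{count}
If $D(\kappa,\gamma)$ is nonempty, it is irreducible. Its relative dimension over the space of all $(K,C,u,v)$ is
$$\delta(\kappa,\gamma)=\sum_z(p_z-q_z)(\kappa_z-\gamma_z)-h\gamma_o+c,$$
where $c$ depends only on $p$, $q$ and $h$.
\end{lemma}
\begin{proof}
The spaces $P_z$ and $R_z$ vary in a product of Grassmannians of dimension $\sum_z\bigl(p_z(\kappa_z-p_z)+q_z(\gamma_z-q_z)\bigr)$. Over it, the pairs $(\eta,v)$ form an open subset of a vector bundle of rank $\sum_ap_{ta}q_{ha}+hq_o$.

For fixed $(\eta,v)$ the equation is linear and homogeneous in $(K,C,u)$. Each $C_a$ occurs only at $ta$, each $K_a$ only at $ha$, and $u$ only at $o$. At a vertex $z$, the terms $\sum\eta_aC_a$ run through $\Hom(C_z,P_z)$, and the remaining terms run through $\Hom(C_z/R_z,K_z)$. So the equation has constant rank $\sum_z(p_z\gamma_z+q_z\kappa_z-p_zq_z)$. This proves irreducibility. For the formula, add the first two dimensions, then subtract this rank and the dimension $h\gamma_o$ of the space of all $v$.
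\end{proof}

\subsection{Proof of Theorem \ref{diag}}
For $y=y'$, the solutions of \eqref{system} form the radical of the quadratic form
$$\Phi_y(\xi,\eta)=\sum_i\tr(\phi_i\xi_o\phi_i\xi_o)-2\sum_a\tr\bigl(\eta_a(B_a\xi_{ta}-\xi_{ha}A_a)\bigr).$$
Suppose that the theorem fails. Condition (D) holds by Proposition \ref{decoupled}, so we have an open set $U$ as in Proposition \ref{jump}. Over a dense open subset of $Y^o$ lying above $U$, the radicals form a vector bundle of positive rank. Let $\mathcal N$ be its total space.

\smallskip
\noindent{\bf Step 1: First order conditions.}
Let $\Xi(y)$ be a local section of $\mathcal N$, and differentiate the identity $\Phi_y(\Xi(y))=0$. The term containing the derivative of $\Xi$ vanishes, because $\Xi(y)$ is in the radical. So at each point $(y,\xi,\eta)$ of $\mathcal N$, the partial derivatives of $\Phi_y(\xi,\eta)$ in $\phi_i$, $B_a$ and $A_a$ vanish. This gives
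\begin{equation}\label{square}
\xi_o\phi_i\xi_o=0,\qquad\xi_{ta}\eta_a=0,\qquad\eta_a\xi_{ha}=0.
\end{equation}

At a generic point of $\mathcal N$, let $\mu$ be the rank vector of $\xi$, and put $L_z=\im\xi_z$ and $h=m\mu_o$. Let $p$ and $q$ be the rank data, as defined above, of $\eta$ and $v=(\xi_o\phi_i)_i:Q\to L_o^m$. Write
$$\varepsilon=\langle\alpha,\beta\rangle-\langle\alpha-\mu,\beta-\mu\rangle.$$

\smallskip
\noindent{\bf Step 2: The count on the diagonal.}
Let $\mz_1$ be the set of all $(y,\xi,\eta)$, with $y\in Y$, which satisfy \eqref{system} for $y'=y$, satisfy \eqref{square}, and have rank data $\mu,p,q$. It contains a dense subset of $\mathcal N$. Its relative dimension over $Y$ is therefore at least $1$.

Fix $\xi$, and put $K_z=\ker\xi_z$ and $C_z=B_z/L_z$. The first equation of \eqref{square} says that $\phi_i(L_o)\subseteq K_o$ for all $i$. This is $m\mu_o^2$ linear conditions on $\phi$. On the resulting linear space, the maps
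$$u=(\phi_i|_{L_o})_i:L_o^m\to K_o,\qquad v=(\xi_o\phi_i)_i:C_o\to L_o^m$$
are independent blocks of $\phi$, and can be prescribed arbitrarily.

The other two equations of \eqref{square} say that $\eta_a$ is a map $C_{ha}\to K_{ta}$. When $d\xi=0$, the spaces $K_z$ and $L_z$ form subrepresentations of $A$ and $B$. Both sides of the second equation of \eqref{system} then kill $L_z$ and take values in $K_z$. That equation becomes $d^*_{K,C}\eta=uv$. By Lemma \ref{rank}, the representations $K$ and $C$ can also be prescribed arbitrarily. Lemmas \ref{rank} and \ref{count} now give the relative dimension of $\mz_1$, and we obtain
\begin{equation}\label{first}
\varepsilon-m\mu_o^2+\delta(\alpha-\mu,\beta-\mu)\geq1.
\end{equation}

\smallskip
\noindent{\bf Step 3: The count off the diagonal.}
Let $\mz_2$ be the set of all $(y,y',\xi,\eta)$ which satisfy \eqref{system} and have the same rank data $\mu,p,q$. We do not impose \eqref{square}.

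Fix $\xi$ again. The first equation involves only $(A,B')$. The second involves only $(A',B,\phi,\phi',\eta)$, and it reads $d^*_{A',B}\eta=uv$ with
$$u=(\phi'_i|_{L_o})_i:L_o^m\to V,\qquad v=(\xi_o\phi_i)_i:Q\to L_o^m.$$
The linear maps $\phi'\mapsto u$ and $\phi\mapsto v$ are surjective. The possible $\xi$ form one orbit of a connected group acting on $\mz_2$. By the same two lemmas, $\mz_2$ is irreducible, of relative dimension $\varepsilon+\delta(\alpha,\beta)$ over $Y\times Y$.

\smallskip
\noindent{\bf Step 4: Comparison.}
Subtracting $\mu$ from both arguments of $\delta$ does not change their difference. So the formula of Lemma \ref{count} gives
$$\delta(\alpha,\beta)=\delta(\alpha-\mu,\beta-\mu)-h\mu_o=\delta(\alpha-\mu,\beta-\mu)-m\mu_o^2.$$
By \eqref{first}, $\mz_2$ has relative dimension at least $1$.

For a generic point $(y,\xi,\eta)$ of $\mathcal N$, the point $(y,y,\xi,\eta)$ belongs to $\mz_2$ and lies over $U\times U$. Since $\mz_2$ is irreducible, a dense open subset of it lies over $U\times U$. But by Proposition \ref{jump}, the variety of all solutions of \eqref{system} has relative dimension at most $0$ over the preimage of $U\times U$ in $Y^o\times Y^o$. This contradiction proves the theorem.\qed

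\section{Proof of Theorem \ref{main}}\label{proofmain}
By Proposition \ref{tangent}(1), condition (A) says that $H(x,x)=0$ for generic $x$. By semicontinuity this implies that $H(x,x')=0$ for generic $(x,x')$, and Theorem \ref{diag} gives the converse. Proposition \ref{decoupled} now shows that (A), (B), (C) and (D) are equivalent.\qed

\smallskip
The upper bound in Theorem \ref{second} follows by the method used for intersection numbers in \cite{B2}. Take the points $x_k$ of Proposition \ref{tangent}(2), and maps $g_k:J^0\to J^1$ attached to them. By \eqref{kernel}, the matrix with entries $\det\Hom(A(x_k),g_{k'})$ is diagonal and invertible. So the $|\chi(\mi)|$ functions $\det\Hom(\,\cdot\,,g_k)$ are linearly independent in $\SI(\nu,\theta)$. By \eqref{dimM}, $|\chi(\mi)|\leq M(\mi)$.

\subsection{Examples}
\begin{example}\label{ex1}
Let $r=1$ and take $s$ big cells. Then $Z$ is the complement of $s$ generic hyperplanes in $\mathbb P^e$, so $(-1)^e\chi=\binom{s-2}{e}$. This equals $M(\mi)$, since each $\rho^i$ can have at most one box. For $s=3$ we get $\chi\neq0$ in $\Gr(1,2)$ and $\chi=0$ in $\Gr(1,3)$. So nonvanishing is not preserved when only the rows are stretched.
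\end{example}

\begin{example}
In $\Gr(2,4)$ take $I^1=\{1,4\}$ and $I^2=I^3=\{3,4\}$. The product of the classes is nonzero, so all inequalities with $f=0$ or $d=r$ hold. Let $d=f=1$ and $K^1=\{1\}$, and let the other five sets be $\{2\}$. Then $\gamma(\mk,\ml)$ is the class of a point in $\mathbb P^1\times\mathbb P^1$, and the inequality reads $0\leq-1$. Hence $\chi=0$. Here $Z$ is a projective plane with three generic lines removed.
\end{example}

\begin{example}
Let $s=3$ and $\lambda^1=\lambda^2=\emptyset$, and let $\nu$ be the complement of $\lambda^3$ in the rectangle. Then $M(\mi)$ is $1$ if $\nu=\nu^t$ and $0$ otherwise. So the square of the SSM class of the big cell is the sum of the SSM classes of the self-conjugate partitions $\nu$, with signs $(-1)^{|\nu|}$.
\end{example}

\section{Eigenvalues and saturation}\label{eigen}
Consider the sum \eqref{cauchy} for general data. Multiplying $u$, $w$ and all the $\lambda^j$ and $\mu^j$ by $N$ multiplies the weight \eqref{weight} by $N$. By Theorem \ref{DW}(2),
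\begin{equation}\label{rows}
\text{stretching all rows by $N$ does not affect whether \eqref{cauchy} vanishes.}
\end{equation}

We also use the classical eigenvalue theorem \cite{Kly,KT}; see \cite{Ful}. The data $(\kappa^1,\dots,\kappa^k,u)$ for which there are Hermitian matrices of size $r$ with spectra $\kappa^i$ and sum $u\operatorname{Id}$ form a rational polyhedral cone. If the $\kappa^i$ are partitions and $u$ is an integer, membership is equivalent to $c^{(u^r)}_{\kappa^1,\dots,\kappa^k}\neq0$. In general it is equivalent to the existence of a chain of real hives, one for each successive addition.

\begin{proof}[End of the proof of Theorem \ref{second}]
It remains to prove (D)$\Leftrightarrow$(E). Two positive semidefinite matrices of sizes $r$ and $\ell$ have the form $CC^*$ and $C^*C$ exactly when their nonzero eigenvalues agree, with multiplicity. So (E) asks for weakly decreasing nonnegative real sequences $\rho^1,\dots,\rho^m$, of length $\min(r,\ell)$ and padded with zeros, such that
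$$(\lambda^1,\dots,\lambda^s,\rho^1,\dots,\rho^m,\ell)\quad\text{and}\quad((\lambda^1)^t,\dots,(\lambda^s)^t,\rho^1,\dots,\rho^m,r)$$
lie in the cones for sizes $r$ and $\ell$. These sequences form a rational polytope, and (D) says that it has an integral point. Thus (D) implies (E). Conversely, if the polytope is nonempty, it has a rational point. Clearing denominators shows that \eqref{cauchy} is nonzero after stretching the rows by some $N$. Now \eqref{rows} gives (D).
\end{proof}

\begin{proof}[Proof of Corollary \ref{sat}]
Conjugate all the $\lambda^j$, all the $\mu^j$ and both rectangles in \eqref{cauchy}. The result is a sum of the same form, and it has the same value, as one sees by conjugating the $\rho^i$. So \eqref{rows} also holds for columns. Stretching first the rows and then the columns turns the sum for $M(\mi)$ into the sum for $M(\mi^{[N]})$. The first assertion therefore follows from (A)$\Leftrightarrow$(D).

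For the second, the hives express the nonemptiness of the polytope above as the feasibility of a linear program of size polynomial in $n$ and $s$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMSS} P. Aluffi, L. Mihalcea, J. Sch\"urmann and C. Su, \emph{Shadows of characteristic cycles, Verma modules, and positivity of Chern--Schwartz--MacPherson classes of Schubert cells}, Duke Math. J. 172 (2023).
\bibitem{ARY} D. Anderson, E. Richmond and A. Yong, \emph{Eigenvalues of Hermitian matrices and equivariant cohomology of Grassmannians}, Compos. Math. 149 (2013).
\bibitem{BVW} V. Baldoni, M. Vergne and M. Walter, \emph{Horn conditions for Schubert positions of general quiver subrepresentations}, arXiv:1901.07194.
\bibitem{B1} P. Belkale, \emph{Geometric proofs of Horn and saturation conjectures}, J. Algebraic Geom. 15 (2006); arXiv:math/0208107.
\bibitem{B2} P. Belkale, \emph{Invariant theory of $\GL(n)$ and intersection theory of Grassmannians}, Int. Math. Res. Not. (2004).
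\bibitem{B3} P. Belkale, \emph{Quantum generalization of the Horn conjecture}, J. Amer. Math. Soc. 21 (2008).
\bibitem{CFXY} Y. Chen, N. J. Y. Fan, R. Xiong and M. Yao, \emph{Non-vanishing of single, double, and triple Schubert structure constants}, arXiv:2608.17378.
\bibitem{DW} H. Derksen and J. Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. 13 (2000).
\bibitem{Ful} W. Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. 37 (2000).
\bibitem{Huh} J. Huh, \emph{The maximum likelihood degree of a very affine variety}, Compos. Math. 149 (2013).
\bibitem{Kle} S. Kleiman, \emph{The transversality of a general translate}, Compos. Math. 28 (1974).
\bibitem{Kly} A. Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. 4 (1998).
\bibitem{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $\GL_n(\CC)$ tensor products I: Proof of the saturation conjecture}, J. Amer. Math. Soc. 12 (1999).
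\bibitem{KZ} A. Knutson and P. Zinn-Justin, \emph{Schubert puzzles and integrability II: multiplying motivic Segre classes}, arXiv:2102.00563.
\bibitem{PS} K. Purbhoo and F. Sottile, \emph{The recursive nature of cominuscule Schubert calculus}, Adv. Math. 217 (2008).
\bibitem{Sch} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).
\bibitem{SSW} J. Sch\"urmann, C. Simpson and B. Wang, \emph{A new generic vanishing theorem on homogeneous varieties and the positivity conjecture for triple intersections of Schubert cells}, Compos. Math. 161 (2025).
\bibitem{Sil} R. Silvotti, \emph{On a conjecture of Varchenko}, Invent. Math. 126 (1996).
\end{thebibliography}
\end{document}
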